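\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\wt}{\widetilde}

\title[Real K3 surfaces with many real rational curves]{Elliptic degenerations for building real K3 surfaces with many real rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

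\begin{abstract}
This paper studies how many of the rational curves counted by the Yau--Zaslow formula can be real. On a generic K3 surface of genus $g$ there are $\exp((\pi+o(1))\sqrt{16g})$ such curves, and the signed count of Kharlamov and R\u{a}sdeaconu guarantees at best $\exp((\pi+o(1))\sqrt{13g})$ real ones. We determine the exact number of real rational curves on generic surfaces close to a real elliptic K3 surface with a section and 24 nodal fibers.

Starting from the elliptic surface with a section of order seven, we obtain in every genus real K3 surfaces with $\exp((\pi+o(1))\sqrt{29g/2})$ real rational curves. As an application, we build a real quartic surface for which 3056 of the 3200 tritangent planes are real, and at least 3032 are totally real. Whether the complex count can be attained remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

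A basic question in real enumerative geometry asks how many solutions to a classical counting problem can be real. In several cases all of them can. This happens for the 3264 conics tangent to five conics~\cite{RTV}, for Schubert problems on Grassmannians~\cite{Vakil} and, by recent work of Brazelton~\cite{Brazelton}, for the 2875 lines on a quintic threefold.

We are concerned here with rational curves on K3 surfaces. Let $X$ be a generic K3 surface of genus $g$, with primitive polarization $L$ of degree $2g-2$. The formula of Yau and Zaslow~\cite{YZ}, established by Beauville~\cite{Beauville}, Bryan and Leung~\cite{BL} and Chen~\cite{Chen}, gives the number $c_g$ of rational curves in $|L|$. To write it down, we set
\[
P(q):=\prod_{n\geq 1}\frac{1}{1-q^n}\qquad\text{and}\qquad Q(q):=\prod_{n\geq 1}(1+q^{2n-1}).
\]
These series count partitions and self-conjugate partitions, respectively. Then, $\sum_g c_g\,q^g=P(q)^{24}$. The values $c_2=324$ and $c_3=3200$ are the classical numbers of bitangent lines to a plane sextic and of tritangent planes to a quartic surface.

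When $X$ is real, Kharlamov and R\u{a}sdeaconu~\cite{KR15} count the real curves among these with signs. The resulting number $w_g$ depends only on the Euler characteristic $e$ of $X(\RR)$:
\begin{equation}\label{eq:KR}
\sum_{g} w_g\,q^g=\prod_{n\geq 1}(1+q^n)^{-e}(1-q^{2n})^{-(24-e)/2}=P(q)^{-e}P(q^2)^{(24+e)/2}.
\end{equation}
Thus, $|w_g|$ is a lower bound for the number of real rational curves. Its growth was studied in~\cite{KR17}. It is fastest for $e=-18$, in which case $\log w_g\sim\pi\sqrt{13g}$. By contrast, $\log c_g\sim\pi\sqrt{16g}$.

Let $R_g$ be the largest number of real rational curves in $|L|$ on a generic real K3 surface of genus $g$. Blomme, Brugall\'e and Garay~\cite{BBG} built a sextic with 318 real bitangents by perturbing a multiple conic. For large $g$, we know of no earlier lower bound on $R_g$ better than~\eqref{eq:KR}. The present paper improves this bound by a factor that is exponential in $\sqrt{g}$. In particular, it shows that the signed count does not capture the growth of $R_g$, even on the logarithmic scale.

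\smallskip

Our surfaces are small deformations of the elliptic K3 surfaces used in~\cite{BL,Chen}, which have a section and 24 nodal fibers. We call a real nodal fiber \emph{hyperbolic} if the two branches at its node are real, and \emph{solitary} if they are complex conjugate. Our first result gives the exact real count near any such surface:

\begin{theorem}\label{thm:main1}
Let $X_0\to\pr^1$ be a real elliptic K3 surface with a real section $S$, fiber class $F$ and 24 nodal fibers, of which $h$ are hyperbolic and $s$ are solitary. Fix $g\geq 3$. Then, $(X_0,S+gF)$ has arbitrarily small real deformations $(X,L)$ that are generic. For all sufficiently small ones, the number of real rational curves in $|L|$ is the coefficient of $q^g$ in
\begin{equation}\label{eq:count}
P(q)^{h}\,Q(q)^{s}\,P(q^2)^{(24-h-s)/2}.
\end{equation}
\end{theorem}

The topology of real K3 surfaces forces $h\leq 21$. We show that this value occurs, which yields our main result:

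\begin{theorem}\label{thm:main2}
Let $r_g$ be the coefficient of $q^g$ in $P(q)^{21}Q(q)^3$. For each $g\geq 3$, there is a generic real K3 surface $(X,L)$ of genus $g$ with exactly $r_g$ real rational curves in $|L|$. Consequently,
\[
\liminf_{g\to\infty}\frac{\log R_g}{\pi\sqrt{g}}\;\geq\;\sqrt{\frac{29}{2}}.
\]
\end{theorem}

\begin{table}[t]
\begin{tabular}{|c||c|c|c||c|}
\hline
Count & $g=3$ & $g=4$ & $g=5$ & Growth of the logarithm\\
\hline
Signed count $w_g$ for $e=-18$ & 1536 & 10152 & 58284 & $\pi\sqrt{13\,g}$\\
Real count $r_g$ & 3056 & 23718 & 157344 & $\pi\sqrt{14.5\,g}$\\
Complex count $c_g$ & 3200 & 25650 & 176256 & $\pi\sqrt{16\,g}$\\
\hline
\end{tabular}
\medskip
\caption{Numbers of rational curves on K3 surfaces of genus $g$.\label{tab:counts}}
\end{table}

Table~\ref{tab:counts} compares the three counts. Note that $r_2=318$, so Theorem~\ref{thm:main2} can be viewed as an extension of the example from~\cite{BBG} to all genera.

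Our method also gives information on the nodes of these curves. For quartic surfaces, the nodes are the tangency points of a tritangent plane. We say such a plane is \emph{totally real} if it is real and so are its three tangency points.

\begin{theorem}\label{thm:main3}
There is a smooth real quartic surface in $\pr^3$ with 3200 distinct tritangent planes, of which exactly 3056 are real and at least 3032 are totally real.
\end{theorem}

We stress that these results fall short of determining $R_g$. We do not know whether $R_g=c_g$ for any $g\geq 3$, nor whether $\log R_g\sim\log c_g$. Proposition~\ref{pr:optimal} shows that the constant $29/2$ cannot be improved with the surfaces of Theorem~\ref{thm:main1}.

\smallskip

The paper is structured as follows. Section~\ref{sec:preliminaries} collects the known results we need and sets up the degeneration. Section~\ref{sec:combinatorics} classifies the relevant classes of square $-2$ on the universal cover of a neighborhood of the section and the singular fibers. In Section~\ref{sec:lifting} we show that each of these classes comes from exactly one rational curve on the deformed surface. Section~\ref{sec:real} describes the action of complex conjugation and proves Theorem~\ref{thm:main1}. Section~\ref{sec:construction} builds a surface with 21 hyperbolic fibers and proves Theorem~\ref{thm:main2}. Finally, Section~\ref{sec:quartics} treats the nodes and proves Theorem~\ref{thm:main3}.

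\section{Preliminaries: rational curves and elliptic degenerations}\label{sec:preliminaries}

Throughout, we fix $g\geq 3$. A \emph{K3 surface of genus $g$} is a pair $(X,L)$, where $X$ is a complex K3 surface and $L$ is a primitive ample class with $L^2=2g-2$. It is \emph{real} if $X$ is equipped with an antiholomorphic involution $\sigma$ preserving the linear system $|L|$. A curve $C\subseteq X$ is real if $\sigma(C)=C$. By a rational curve we mean an integral curve whose normalization is $\pr^1$.

\begin{definition}\label{def:generic}
We say $(X,L)$ is \emph{generic} if the Picard group of the complex surface $X$ equals $\ZZ L$ and all rational curves in $|L|$ are nodal.
\end{definition}

The following statement is the only enumerative input in our proofs.

\begin{theorem}[Beauville~\cite{Beauville}, Chen~\cite{Chen}]\label{thm:YZ}
If $(X,L)$ is generic, then $|L|$ contains exactly $c_g$ rational curves. Furthermore, the non-generic surfaces lie in a countable union of proper closed subvarieties of the irreducible moduli space of K3 surfaces of genus $g$.
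\end{theorem}

We let $\Par_g$ be the set of 24-tuples of partitions $\boldsymbol{\lambda}=(\lambda_1,\ldots,\lambda_{24})$ with $\sum_i|\lambda_i|=g$. By construction, this set has $c_g$ elements.

\smallskip

Next, we fix an elliptic K3 surface $X_0\to\pr^1$ with a section $S$ and 24 nodal fibers $N_1,\ldots,N_{24}$. All other fibers are smooth. We write $F$ for the fiber class and set $L_0:=S+gF$. We say $X_0$ is real if the surface, the fibration and the section are defined over $\RR$, where the base has its standard real structure.

\begin{lemma}\label{lm:linearSystem}
The pair $(X_0,L_0)$ is a K3 surface of genus $g$. Every divisor in $|L_0|$ is the sum of $S$ and $g$ fibers.
\end{lemma}

\begin{proof}
We have $S^2=-2$, $S\cdot F=1$ and $F^2=0$. Hence $L_0^2=2g-2$, $L_0\cdot S=g-2>0$ and $L_0\cdot F=1$. The last identity shows that $L_0$ is primitive. Since all fibers are irreducible, any irreducible curve $D$ other than $S$ or a fiber satisfies $D\cdot F>0$ and $D\cdot S\geq 0$. Thus, $L_0$ is ample. Riemann--Roch and Kodaira vanishing give $h^0(L_0)=g+1=h^0(gF)$, which proves the second claim.
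\end{proof}

To deform $X_0$, we embed it by $|3L_0|$. The Hilbert scheme is smooth at the resulting point $b_0$, and it contains all small deformations of $(X_0,L_0)$; see~\cite[Chapter 5]{Huybrechts}. We let $U$ be a small ball centered at $b_0$, and write $(X_b,L_b)$ for the K3 surface of genus $g$ associated to $b\in U$. When $X_0$ is real, we choose the embedding to be real and $U$ to be invariant under conjugation. Each point of the real ball $U(\RR)$ then gives a real K3 surface.

\begin{remark}\label{rm:dense}
By Theorem~\ref{thm:YZ}, the points $b\in U$ where $X_b$ is not generic lie in countably many proper analytic subsets of $U$. Each of these subsets meets $U(\RR)$ in a nowhere dense set, since a holomorphic function vanishing on a non-empty open subset of $U(\RR)$ is zero. Baire's Theorem implies that generic surfaces are dense in $U(\RR)$.
\end{remark}

\begin{remark}\label{rm:trivialization}
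A Riemannian metric on the total space of the family over $U$ defines a connection. Parallel transport along radial segments identifies each $X_b$ with the smooth manifold $X_0$, endowed with a complex structure $J_b$ that varies smoothly with $b$. In the real case, we pick the metric to be invariant under conjugation. Then, the real structure of $X_b$ is the same involution $\sigma$ of $X_0$ for all $b\in U(\RR)$. We use these identifications from now on.
\end{remark}

\section{Combinatorics of classes on the universal cover}\label{sec:combinatorics}

In this section, we describe the discrete data that will label the rational curves on $X_b$. Both the idea of unwinding a nodal fiber into an infinite chain and the resulting link with partitions are due to Bryan and Leung~\cite[Section 5]{BL}.

We set $Z:=S\cup N_1\cup\cdots\cup N_{24}$ and pick an open neighborhood $W$ of $Z$ that deformation retracts onto $Z$. In the real case, we take $W$ to be $\sigma$-invariant, for example by using an equivariant triangulation of $(X_0,Z)$. We let $\wt{W}\to W$ be the universal cover. Its deck group is free of rank 24. The preimage $\wt{Z}$ of $Z$ is a union of smooth rational curves meeting transversally, and its dual graph is a tree. The classes of these curves form a basis of $H_2(\wt{W},\ZZ)$.

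We fix a component $\wt{S}$ of $\wt{Z}$ lying over $S$. For each $i$, exactly one connected component of the preimage of $N_i$ meets $\wt{S}$. It is an infinite chain of curves $E_{i,n}$ with $n\in\ZZ$, each of which maps to $N_i$ as its normalization. We number them consecutively, so that $E_{i,0}$ meets $\wt{S}$. This numbering is unique up to $n\mapsto -n$.

Since $\wt{W}$ has trivial canonical bundle, all these curves have square $-2$. The remaining non-zero intersection numbers among them are
\begin{equation}\label{eq:intersections}
\wt{S}\cdot E_{i,0}=1\qquad\text{and}\qquad E_{i,n}\cdot E_{i,n+1}=1.
\end{equation}

\begin{definition}\label{def:rooted}
A class in $H_2(\wt{W},\ZZ)$ is \emph{rooted} if it has the form
\[
\alpha=\wt{S}+\sum_{i=1}^{24}\sum_{n\in\ZZ}m_{i,n}E_{i,n},
\]
where the coefficients $m_{i,n}$ are non-negative integers with sum $g$. Given $\boldsymbol{\lambda}\in\Par_g$, we write $\alpha(\boldsymbol{\lambda})$ for the rooted class in which $m_{i,n}$ is the number of boxes $(u,v)$ in the Young diagram of $\lambda_i$ with $v-u=n$.
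\end{definition}

Our next lemma singles out the classes $\alpha(\boldsymbol{\lambda})$ by their self-intersection.

\begin{lemma}\label{lm:square}
Every rooted class $\alpha$ satisfies $\alpha^2\leq -2$. Furthermore, $\boldsymbol{\lambda}\mapsto\alpha(\boldsymbol{\lambda})$ is a bijection between $\Par_g$ and the set of rooted classes of square $-2$.
\end{lemma}

\begin{proof}
We set $d_{i,n}:=m_{i,n}-m_{i,n+1}$. From~\eqref{eq:intersections} we get $\alpha^2=-2+\sum_i\bigl(2m_{i,0}-\sum_n d_{i,n}^2\bigr)$. Since $m_{i,0}=\sum_{n\geq 0}d_{i,n}=-\sum_{n<0}d_{i,n}$, this expression becomes
\[
\alpha^2=-2-\sum_{i=1}^{24}\Bigl(\,\sum_{n\geq 0}d_{i,n}(d_{i,n}-1)+\sum_{n<0}d_{i,n}(d_{i,n}+1)\Bigr).
\]
All summands inside the parentheses are non-negative, so $\alpha^2\leq -2$. Equality holds if, and only if, $d_{i,n}\in\{0,1\}$ for $n\geq 0$ and $d_{i,n}\in\{0,-1\}$ for $n<0$.

For a fixed $i$, such sequences correspond bijectively to pairs of finite subsets of $\ZZ_{\geq 0}$ of the same size, namely
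\[
A:=\{n\geq 0: d_{i,n}=1\}\qquad\text{and}\qquad B:=\{n\geq 0: d_{i,-n-1}=-1\}.
\]
In turn, $A$ and $B$ are the sets of arm lengths and leg lengths of the diagonal boxes of a unique partition $\lambda_i$, that is, its Frobenius coordinates. For $n\geq 0$, we have $m_{i,n}=\#\{a\in A:a\geq n\}$ and $m_{i,-n}=\#\{a\in B:a\geq n\}$. These are the lengths of the diagonals of $\lambda_i$, as we wanted.
\end{proof}

\section{Lifting multiplicities of rooted classes}\label{sec:lifting}

In this section, we match the rational curves on $X_b$ with the elements of $\Par_g$. Bryan and Leung~\cite{BL} obtain the corresponding multiplicities by computing virtual classes. We instead use the adjunction formula on $\wt{W}$, taking the total count from Theorem~\ref{thm:YZ} as known. This makes it easy to follow complex conjugation.

We start by attaching a rooted class to each curve.

\begin{lemma}\label{lm:confinement}
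After shrinking $U$, the following holds. Let $b\in U$, let $C\in|L_b|$ be a rational curve, and let $\nu\colon\pr^1\to C$ be its normalization. Then, $C\subseteq W$, and $\nu$ has a unique lift $\wt{\nu}\colon\pr^1\to\wt{W}$ whose homology class is rooted.
\end{lemma}

\begin{proof}
Any two lifts differ by a deck transformation. Since $S$ is simply connected, the deck group acts freely on the components of $\wt{Z}$ over $S$. Thus, at most one lift has a rooted class.

For the remaining claims, we argue by contradiction. Suppose they fail for curves $C_k\in|L_{b_k}|$ with $b_k\to b_0$, and let $\nu_k$ be their normalizations. By Gromov compactness~\cite[Chapter 5]{MS}, a subsequence converges to a stable map $f\colon T\to X_0$ of genus zero and class $L_0$. In particular, there are maps $\gamma_k\colon\pr^1\to T$, each collapsing disjoint circles to the nodes of $T$ and of degree one over every component, such that the uniform distance between $\nu_k$ and $f\circ\gamma_k$ tends to zero.

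By Lemma~\ref{lm:linearSystem}, the divisor $f_*T$ is the sum of $S$ and $g$ fibers. These fibers are dominated by rational curves, so they are nodal. Hence, $f(T)\subseteq Z$. Exactly one component $T_0$ of $T$ dominates $S$, and it does so with degree one. Since $T$ is simply connected, $f$ has a lift $\wt{f}\colon T\to\wt{Z}$ with $\wt{f}(T_0)=\wt{S}$.

Each connected component of the closure of $T\smallsetminus T_0$ meets $T_0$ and maps into a single fiber. Therefore, $\wt{f}$ either contracts it or maps it into one of the 24 chains $\bigcup_n E_{i,n}$. It follows that $\wt{f}_*[T]$ is rooted. For large $k$, the map $\nu_k$ has image in $W$ and is homotopic to $f\circ\gamma_k$ within $W$. Lifting this homotopy produces a lift of $\nu_k$ of class $\wt{f}_*[T]$, which is a contradiction.
\end{proof}

We write $\wt{C}:=\wt{\nu}(\pr^1)$ and let $\alpha(C)$ be the class of $\wt{\nu}$. The next statement shows that each rooted class of square $-2$ occurs exactly once, and that no other class occurs.

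\begin{proposition}\label{pr:bijection}
Let $b\in U$ and assume that $X_b$ is generic. Then, for each $\boldsymbol{\lambda}\in\Par_g$ there is a unique rational curve $C_{\boldsymbol{\lambda}}\in|L_b|$ with $\alpha(C_{\boldsymbol{\lambda}})=\alpha(\boldsymbol{\lambda})$. These are all the rational curves in $|L_b|$. Furthermore, each curve $\wt{C}_{\boldsymbol{\lambda}}$ is smooth.
\end{proposition}

\begin{proof}
We pull back $J_b$ to $\wt{W}$. The result is a complex surface with trivial canonical bundle, and its intersection form does not depend on $b$. Let $C\in|L_b|$ be a rational curve. Since $\nu$ is generically injective, so is $\wt{\nu}$. Thus, $\wt{C}$ is a compact irreducible curve of class $\alpha(C)$ on this surface. The adjunction formula gives
\[
\alpha(C)^2=2p_a(\wt{C})-2\geq -2.
\]
By Lemma~\ref{lm:square}, equality must hold. Hence, $\wt{C}$ is smooth and $\alpha(C)=\alpha(\boldsymbol{\lambda})$ for a unique $\boldsymbol{\lambda}\in\Par_g$.

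Next, assume that $\alpha(C)=\alpha(C')$ for two rational curves $C\neq C'$. Then, $\wt{C}$ and $\wt{C}'$ are distinct compact irreducible curves with $\wt{C}\cdot\wt{C}'=-2$. This contradicts positivity of intersections.

We conclude that $C\mapsto\boldsymbol{\lambda}$ is an injective map from the set of rational curves in $|L_b|$ to $\Par_g$. Both sets have $c_g$ elements by Theorem~\ref{thm:YZ}, so this map is a bijection.
\end{proof}

\section{Real lifts and proof of Theorem~\ref{thm:main1}}\label{sec:real}

In this section, we assume that $X_0$ is real. The section $S$ has a real point, so $\sigma$ lifts to a diffeomorphism $\wt{\sigma}$ of $\wt{W}$ fixing a point of $\wt{S}$. This map is an involution preserving $\wt{S}$, and it is antiholomorphic for each $J_b$ with $b\in U(\RR)$. We define $\bar{\imath}$ by $\sigma(N_i)=N_{\bar{\imath}}$.

\begin{lemma}\label{lm:action}
The chains can be numbered so that the following hold for all $n\in\ZZ$:
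\begin{enumerate}[(i)]
\item if $N_i$ is hyperbolic, then $\wt{\sigma}(E_{i,n})=E_{i,n}$;
\item if $N_i$ is solitary, then $\wt{\sigma}(E_{i,n})=E_{i,-n}$;
\item if $N_i$ is not real, then $\wt{\sigma}(E_{i,n})=E_{\bar{\imath},n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\wt{\sigma}$ preserves $\wt{S}$, it maps $E_{i,0}$ to $E_{\bar{\imath},0}$. Hence, $\wt{\sigma}(E_{i,n})=E_{\bar{\imath},\varepsilon n}$ for a sign $\varepsilon$ that is independent of $n$. When $i\neq\bar{\imath}$, we achieve $\varepsilon=1$ by reversing the numbering of one of the two chains if necessary.

When $i=\bar{\imath}$, we view $E_{i,0}$ as the normalization of $N_i$. The points where it meets $E_{i,1}$ and $E_{i,-1}$ correspond to the two branches at the node. Thus, $\wt{\sigma}$ fixes both points if $N_i$ is hyperbolic, and it exchanges them if $N_i$ is solitary.
\end{proof}

We write $\lambda^t$ for the transpose of a partition $\lambda$. The previous lemma determines which curves are real:

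\begin{proposition}\label{pr:real}
Let $b\in U(\RR)$ and assume that $X_b$ is generic. Then, $C_{\boldsymbol{\lambda}}$ is real if, and only if, $\lambda_i=\lambda_i^t$ for each solitary fiber $N_i$ and $\lambda_i=\lambda_{\bar{\imath}}$ for each non-real fiber $N_i$. In this situation, $\wt{\sigma}$ preserves $\wt{C}_{\boldsymbol{\lambda}}$.
\end{proposition}

\begin{proof}
The curve $\wt{\sigma}(\wt{C}_{\boldsymbol{\lambda}})$ lies over the rational curve $\sigma(C_{\boldsymbol{\lambda}})\in|L_b|$. An antiholomorphic map reverses the orientation of every complex curve. Therefore, the class of $\wt{\sigma}(\wt{C}_{\boldsymbol{\lambda}})$ is $-\wt{\sigma}_*\alpha(\boldsymbol{\lambda})$, and $-\wt{\sigma}_*$ permutes the classes $E_{i,n}$ as in Lemma~\ref{lm:action}, while fixing $\wt{S}$.

Reversing the order of the diagonals of a partition amounts to transposing it. Thus, $-\wt{\sigma}_*\alpha(\boldsymbol{\lambda})=\alpha(\boldsymbol{\mu})$, where $\mu_i$ equals $\lambda_i$, $\lambda_i^t$ or $\lambda_{\bar{\imath}}$ in cases (i), (ii) and (iii) of that lemma, respectively. Lemma~\ref{lm:confinement} and Proposition~\ref{pr:bijection} now give $\sigma(C_{\boldsymbol{\lambda}})=C_{\boldsymbol{\mu}}$ and $\wt{\sigma}(\wt{C}_{\boldsymbol{\lambda}})=\wt{C}_{\boldsymbol{\mu}}$. In particular, $C_{\boldsymbol{\lambda}}$ is real precisely when $\boldsymbol{\mu}=\boldsymbol{\lambda}$.
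\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Generic real deformations exist by Remark~\ref{rm:dense}. By Proposition~\ref{pr:real}, a real rational curve on such a surface is given by an arbitrary partition for each hyperbolic fiber, a self-conjugate partition for each solitary fiber, and one partition, counted twice, for each of the $(24-h-s)/2$ pairs of non-real singular fibers. The total size must be $g$. The generating series of this data is~\eqref{eq:count}.
\end{proof}

\begin{remark}\label{rm:check}
Since $Q(-q)=P(q^2)/P(q)$, replacing $Q(q)$ by $Q(-q)$ in~\eqref{eq:count} produces the series~\eqref{eq:KR} with $e=s-h$. Thus, our count is consistent with the signed one.
\end{remark}

\section{Constructing elliptic surfaces with 21 hyperbolic fibers}\label{sec:construction}

To make the most of Theorem~\ref{thm:main1}, we need as many hyperbolic fibers as possible. We start with an upper bound.

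\begin{lemma}\label{lm:bound}
In the setting of Theorem~\ref{thm:main1}, we have $h\leq 21$. If equality holds, then $s=3$.
\end{lemma}

\begin{proof}
The real locus of a real fiber has Euler characteristic $0$, $-1$ or $1$, according to whether the fiber is smooth, hyperbolic or solitary. Hence, $\chi(X_0(\RR))=s-h$. The Comessatti inequality $|\chi(X_0(\RR))-1|\leq h^{1,1}(X_0)-1=19$ (see~\cite{DK}) yields $h-s\leq 18$. Both claims follow by combining this with $h+s\leq 24$.
\end{proof}

The bound is attained by perturbing the following well-known surface.

\begin{example}\label{ex:seven}
Consider the Tate normal form of an elliptic curve with a point of order seven~\cite[Table 3]{Kubert}:
\begin{equation}\label{eq:tate}
y^2+(1+t-t^2)\,xy+(t^2-t^3)\,y=x^3+(t^2-t^3)\,x^2.
\end{equation}
Its discriminant is $t^7(t-1)^7(t^3-8t^2+5t+1)$. We view the coefficients of $xy$, $x^2$ and $y$ as binary forms of degrees 2, 4 and 6, respectively. The discriminant becomes a form of degree 24, with a root of multiplicity seven at each of $t=0,1,\infty$.

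The fibers over $0$ and $1$ are both given by $y^2+xy=x^3$, and the one over $\infty$ is $y^2-xy=x^3$. All three are nodal cubics with real branches. The factor $t^3-8t^2+5t+1$ takes the values $-13$, $1$, $-1$ and $41$ at $t=-1$, $0$, $1$ and $8$. Thus, the remaining three roots of the discriminant are real and simple, and the fibers over them are nodal as well.
\end{example}

\begin{proposition}\label{pr:21}
There is a real elliptic K3 surface with a real section, 21 hyperbolic fibers and three solitary fibers.
\end{proposition}

\begin{proof}
Completing the square and the cube over $\RR$, we rewrite~\eqref{eq:tate} as $y^2=x^3+Ax+B$, where $A$ and $B$ are real binary forms of degrees 8 and 12. We set $\Delta:=4A^3+27B^2$. Since no fiber is cuspidal, $A$ and $B$ are coprime. In particular, neither of them vanishes at a root of $\Delta$. After a real change of coordinates on the base, we may assume that the three multiple roots $t_1,t_2,t_3$ of $\Delta$ are finite. We set $M:=\prod_j(t-t_j)^7$.

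For each real pair $(A',B')$ close to $(A,B)$, the form $\Delta':=4A'^3+27B'^2$ has seven roots close to each $t_j$. They determine a real monic polynomial $D_j$ of degree seven. This defines an analytic map $\Phi\colon(A',B')\mapsto(D_1,D_2,D_3)$ with values in $\RR^{21}$. We claim that $\Phi$ is a submersion at $(A,B)$.

Differentiating the factorization of $\Delta'$ shows that the variation of $D_j$ is congruent modulo $(t-t_j)^7$ to the variation $\dot{\Delta}=12A^2\dot{A}+54B\dot{B}$, multiplied by a fixed unit. Thus, it suffices to check that $\dot{\Delta}$ takes all values in $\RR[t]/(M)$. Since $4A^3\equiv-27B^2$ modulo $M$, we have
\[
A\,\dot{\Delta}\equiv 27B\,(2A\dot{B}-3B\dot{A})\pmod{M},
\]
and both $A$ and $B$ are units modulo $M$. The linear map $(\dot{A},\dot{B})\mapsto 2A\dot{B}-3B\dot{A}$ is defined on a space of dimension $9+13=22$. Its kernel is spanned by $(2A,3B)$, because $A$ and $B$ are coprime. Hence, its image is the 21-dimensional space of all polynomials of degree at most 20. As $M$ has degree 21, the claim follows.

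We can therefore pick $(A',B')$ arbitrarily close to $(A,B)$ so that each $D_j$ has seven distinct real roots. The three simple roots of $\Delta$ stay real and simple. Thus, $\Delta'$ has 24 simple real roots, and $y^2=x^3+A'x+B'$ defines a smooth real elliptic K3 surface with a real section and 24 real nodal fibers. The 21 fibers near $t_1$, $t_2$ and $t_3$ are close to nodal cubics with real branches, so they are hyperbolic. By Lemma~\ref{lm:bound}, the other three are solitary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
The first claim is Theorem~\ref{thm:main1} applied to the surface from Proposition~\ref{pr:21}. It remains to estimate $r_g$. Let $p(n)$ and $p^*(n)$ be the coefficients of $q^n$ in $P(q)$ and $Q(q)$, respectively. The classical asymptotics for partitions and for partitions into distinct odd parts~\cite{HR,Hagis} give
\begin{equation}\label{eq:asymptotics}
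\log p(n)\sim\pi\sqrt{2n/3}\qquad\text{and}\qquad\log p^*(n)\sim\pi\sqrt{n/6}.
\end{equation}

We set $\kappa_i:=2/3$ for $i\leq 21$ and $\kappa_i:=1/6$ for $22\leq i\leq 24$, so $\kappa:=\sum_i\kappa_i=29/2$. The number $r_g$ is the sum of the products $p(n_1)\cdots p(n_{21})\,p^*(n_{22})\,p^*(n_{23})\,p^*(n_{24})$ over all $n_1+\cdots+n_{24}=g$. There are at most $(g+1)^{24}$ summands. By~\eqref{eq:asymptotics} and the Cauchy--Schwarz inequality, the logarithm of each one is at most
\[
\pi\sum_i\sqrt{\kappa_i n_i}+o(\sqrt{g})\leq\pi\sqrt{\kappa g}+o(\sqrt{g}).
\]
This bound is attained when $n_i=\kappa_i g/\kappa+O(1)$ for all $i$. Hence, $\log r_g\sim\pi\sqrt{29g/2}$.
\end{proof}

The same estimate shows that no other choice of $X_0$ does better.

\begin{proposition}\label{pr:optimal}
For all sufficiently large $g$, the largest count provided by Theorem~\ref{thm:main1} is $r_g$.
\end{proposition}

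\begin{proof}
By Lemma~\ref{lm:bound}, either $(h,s)=(21,3)$ or $h\leq 20$. In the second case, we repeat the upper estimate from the previous proof, with $\kappa_i=1/3$ for each factor $P(q^2)$. We obtain
\[
\kappa=\frac{2h}{3}+\frac{s}{6}+\frac{24-h-s}{6}=4+\frac{h}{2}\leq 14<\frac{29}{2}.
\]
The result follows, since there are finitely many pairs $(h,s)$.
\end{proof}

\section{Totally real tritangents to quartic surfaces}\label{sec:quartics}

We conclude by using the deck group to distinguish the nodes of a rational curve. Throughout, we assume that $X_0$ is real with 24 real nodal fibers, that $b\in U(\RR)$ and that $X_b$ is generic. Each rational curve in $|L_b|$ has arithmetic genus $g$, so it has exactly $g$ nodes.

\begin{lemma}\label{lm:nodes}
Assume that $C=C_{\boldsymbol{\lambda}}$ is real and that each non-empty $\lambda_i$ consists of a single row or a single column. Then, all nodes of $C$ are real.
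\end{lemma}

\begin{proof}
A node of $C$ has two preimages $z,z'$ on $\pr^1$, and $\wt{\nu}(z)=\tau\,\wt{\nu}(z')$ for a unique deck transformation $\tau$. By Proposition~\ref{pr:bijection}, the map $\wt{\nu}$ is an embedding, so $\tau\neq 1$. Exchanging $z$ and $z'$ replaces $\tau$ by its inverse, which is different from $\tau$ because the deck group is free. We label the node by the set $\{\tau,\tau^{-1}\}$. The nodes with this label correspond bijectively to the points of $\wt{C}\cap\tau\wt{C}$. These intersections are transverse, so there are $\alpha\cdot\tau\alpha$ such nodes, where $\alpha:=\alpha(\boldsymbol{\lambda})$.

We fix $i$ with $m:=|\lambda_i|>0$. Reversing the numbering of the $i$-th chain if necessary, we may assume that its contribution to $\alpha$ is $\beta:=E_{i,0}+\cdots+E_{i,m-1}$. Let $\tau_i$ be the deck transformation with $\tau_i(E_{i,n})=E_{i,n+1}$, and let $1\leq k\leq m$. Since the dual graph of $\wt{Z}$ is a tree, the other 23 chains and their translates play no role in $\alpha\cdot\tau_i^k\alpha$. Moreover, $\wt{S}$ is disjoint from both $\tau_i^k\wt{S}$ and the support of $\tau_i^k\beta$. Therefore,
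\[
\alpha\cdot\tau_i^k\alpha=\beta\cdot\tau_i^k\wt{S}+\beta\cdot\tau_i^k\beta.
\]
By~\eqref{eq:intersections}, the two summands are $1$ and $0$ when $k<m$, and they are $0$ and $1$ when $k=m$. Thus, exactly one node has label $\{\tau_i^{k},\tau_i^{-k}\}$. As $i$ and $k$ vary, this accounts for all $\sum_i|\lambda_i|=g$ nodes.

Finally, $\wt{\sigma}$ preserves $\wt{C}$ by Proposition~\ref{pr:real}. Hence, $\sigma$ acts on the labels of the nodes through conjugation by $\wt{\sigma}$. Lemma~\ref{lm:action} gives $\wt{\sigma}\tau_i\wt{\sigma}^{-1}=\tau_i^{\pm 1}$, so each label is preserved. It follows that $\sigma$ fixes each node.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
We set $g=3$, let $X_0$ be the surface from Proposition~\ref{pr:21}, and pick $b\in U(\RR)$ with $X_b$ generic. Since $\Pic(X_b)=\ZZ L_b$ and $L_b^2=4$, the class $L_b$ is very ample~\cite[Chapter 2]{Huybrechts}. It comes from a real line bundle because $X_b$ has real points. Thus, $X_b$ is a smooth real quartic surface in $\pr^3$.

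All plane sections of $X_b$ are integral, so its tritangent planes are precisely the planes cutting out the 3200 rational curves in $|L_b|$. The tangency points are the nodes of these curves. From the expansions
\[
P(q)^{21}=1+21q+252q^2+2233q^3+\cdots\qquad\text{and}\qquad Q(q)^3=1+3q+3q^2+4q^3+\cdots
\]
and Theorem~\ref{thm:main1}, we see that exactly $2233+756+63+4=3056$ of these planes are real.

The only non-empty partition of size at most three that is neither a row nor a column is $(2,1)$. It appears in exactly 24 elements of $\Par_3$. By Lemma~\ref{lm:nodes}, at least $3056-24=3032$ tritangent planes are totally real.
\end{proof}

\end{document}
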